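\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\UU}{U}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\gfr}{\mathfrak g}\newcommand{\tfr}{\mathfrak t}
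\newcommand{\lfr}{\mathfrak l}\newcommand{\pfr}{\mathfrak p}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ZZ}{\mathcal Z}\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathscr B}\newcommand{\CC}{\mathscr C}
\newcommand{\KK}{\mathcal K}\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}\newcommand{\II}{\mathrm{II}}
\newcommand{\ee}{\mathbf e}\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}

\title[Positive curvature off one flat torus]{Positive sectional curvature off one flat torus\\ on a quotient of the six-dimensional Wallach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 53C30}
\keywords{Almost positive sectional curvature, Wallach spaces, Cheeger deformation, second variation, flat tori, Synge's theorem}

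\begin{document}
\begin{abstract}
The quotients of the three Wallach flag manifolds by $C_3$ and $S_3$ carry no positively curved metric. Gao and Liu found almost positively curved metrics on them in dimensions $12$ and $24$, with zero-point loci of codimension one, and left dimension $6$ open. We settle that case, with a zero-point locus of the least possible dimension. The manifold $\SU(3)/(T^2\rtimes S_3)$ has a smooth nonnegatively curved metric whose only zero-curvature planes are the tangent planes of one embedded flat torus. On the cyclic quotient the zero-point locus consists of two disjoint tori. This also answers the question of Liu and Qian whether, on a manifold without positive curvature, the zero-point locus can be a single embedded surface. The metric is a second-order perturbation of a Cheeger-type deformation of the normal homogeneous metric.
\end{abstract}
\maketitle
\tableofcontents

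\section{Introduction}
Let $g$ be a metric of nonnegative sectional curvature on a closed manifold $M$. Its \emph{zero-point locus} $\ZZ(g)$ is the compact set of points at which some two-plane has curvature zero. One calls $g$ \emph{quasipositively curved} if $\ZZ(g)\ne M$, and \emph{almost positively curved} if $\ZZ(g)$ is nowhere dense. When the topology of $M$ forbids positive curvature, the natural problem is to make $\ZZ(g)$ as small as possible. We find its least dimension for the cyclic and full permutation quotients of $\SU(3)/T^2$.

\subsection{Background and the missing dimension}
The flag manifolds
\[
 W_2=\SU(3)/T^2,\qquad W_4=\Sp(3)/\Sp(1)^3,\qquad W_8=F_4/\Spin(8)
\]
have dimension $3d$ and admit positive curvature~\cite{Wallach}. The group $S_3$ acts freely on each by permuting the three lines of a flag. Put
\[
 X_d=W_d/C_3,\qquad Y_d=W_d/S_3 .
\]
The manifold $X_d$ is orientable, even-dimensional and not simply connected, and it covers $Y_d$. By Synge's theorem~\cite{Synge}, neither admits positive curvature.

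Wilking~\cite{Wilking} showed that such an obstruction is compatible with almost positive curvature. Gao and Liu~\cite{GL} constructed quasipositive metrics on all six spaces $X_d,Y_d$. For $d=4,8$ they obtained almost positive metrics, whose zero-point loci have Hausdorff dimension $3d-1$. For $d=2$ they proved that every nested subgroup deformation leaves an open set of zero points, which no nonnegatively curved conformal change removes. They single out this dimension as the unresolved case~\cite[Sections 8 and 10]{GL}.

Liu and Qian~\cite{LQ} have since shown that $\ZZ(g)$ has positive two-dimensional Hausdorff measure whenever $M$ admits no positively curved metric. They attain dimension two on $L(5,2)\times S^3$, where their zero-point locus is a singular union of three flat tori. They ask whether it can be a single smoothly embedded surface on some obstructed manifold~\cite[Remark 1.1]{LQ}. Their construction builds on the perturbation method by which Brendle and Hung obtained positive curvature on $S^2\times S^2$~\cite{BH}, and on its use by Guo, Fang and Lu on $S^3\times S^3$~\cite{GFL}. The works \cite{BH,GL,GFL,LQ} are preprints.

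\subsection{Main results}
\begin{maintheorem}\label{thm:A}
For every $d\in\{2,4,8\}$, both $X_d$ and $Y_d$ admit almost positively curved metrics.
\end{maintheorem}

The cases $d=4,8$ are those of~\cite{GL}. The case $d=2$ follows from a much stronger statement. A point of $Y_2$ is an unordered triple of orthogonal lines in $\C^3$. Let $p_0$ be the triple of eigenlines of the cyclic permutation matrix, and let
\[
 \Sigma=T^2\cdot p_0\subset Y_2
\]
be its orbit under the diagonal torus. This is an embedded two-torus.

\begin{maintheorem}\label{thm:B}
The manifold $Y_2$ has a smooth metric of nonnegative sectional curvature for which $\Sigma$ is totally geodesic and flat, and a two-plane has curvature zero if and only if it is tangent to $\Sigma$. For the lifted metric on $X_2$, the zero-point locus consists of two disjoint tori. Such metrics exist in every $C^\infty$-neighborhood of the normal homogeneous metric.
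\end{maintheorem}

This answers the question of Liu and Qian. It is also optimal in dimension.

\begin{maintheorem}\label{thm:C}
On each of $X_2$ and $Y_2$, the minimum of $\dim_{\mathrm H}\ZZ(g)$ over all nonnegatively curved metrics is $2$.
\end{maintheorem}

\subsection{Proof strategy and scope}
We start from a Cheeger-type deformation~\cite{Cheeger} along $\UU(2)$. As for the one-step metric of~\cite{GL}, its zero-point locus is a region $\{\frac13\le\Psi\le\frac12\}$, and its zero planes are tangent to totally geodesic flats. First-order variations cannot increase the curvature along a whole flat (compare~\cite{Strake}), so we work at second order. Two ideas are taken from~\cite{BH}: the second-order coefficient is minimized over nearby planes, and its oscillation along the flats is removed by a second-order correction of the metric. Section~\ref{sec:variation} gives a version of this method that tolerates crossings of the zero-plane set and perturbations vanishing to infinite order.

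The main source of positivity is Wallach's deformation of the normal metric, with its constant parameter replaced by a complex function $x$. The second variation is positive when $x$ oscillates slowly along the flats (Section~\ref{sec:models}). On the closed flats of the normal metric, $C_3$-invariance forbids this. The Cheeger deformation makes most flats fail to close up, and slow oscillation becomes possible.

Three difficulties remain. Two flats pass through a general point of the zero region, and each needs its own function $x$; Section~\ref{sec:separation} separates them. The flats in the hypersurface $\Psi=\frac12$ need a different perturbation, constructed in Section~\ref{sec:fold}. Finally, Section~\ref{sec:assembly} treats the level $\Psi=\frac13$ and joins the pieces.

The resulting metric is smooth but not analytic, and its small parameters are not made explicit. We do not reduce the zero-point loci in dimensions $12$ and $24$.

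\section{Preliminaries: the background metrics and their flats}\label{sec:prelim}
Throughout, $M=Y_2$, and $a,C$ denote positive constants that may change from line to line.

\subsection{The normal metric}
Let $G=\SU(3)$, with $\ip XY=-\tr XY$ on $\gfr$, and let $T$ be the diagonal torus. Write $X\in\tfr$ as $i\diag(\lambda_1(X),\lambda_2(X),\lambda_3(X))$, and put $\alpha_1=\lambda_2-\lambda_3$, $\alpha_2=\lambda_3-\lambda_1$, $\alpha_3=\lambda_1-\lambda_2$. We identify $\tfr^\perp$ with $\C^3$ through the entries in positions $(2,3),(3,1),(1,2)$. Then $[X,w]=(i\alpha_j(X)w_j)_j$. Put
\[
 L=S(\UU(2)\times\UU(1)),\qquad Z=i\diag(1,1,-2),\qquad
 \lfr=\su(2)\oplus\R Z,\qquad \pfr=\lfr^\perp .
\]

Let $\tfr_p$ be the isotropy algebra of $p\in M$. The normal metric $g_0$ identifies both $T_pM$ and $T_p^*M$ with $\tfr_p^\perp$. A covector $\mu$ takes the value $\ip K\mu$ on the action field $K^*$ of $K\in\gfr$. It is convenient to work with covectors. Thus a \emph{plane} is a two-plane in $T^*M$, a \emph{tensor} is a field of quadratic forms on $T^*M$, and $g^*$ is the cometric of $g$. For a metric $g$ and a plane $q$ with $\ip\cdot\cdot$-orthonormal basis $X,Y$, let $\KK(q)$ be the curvature numerator of the vectors $g$-dual to $X,Y$. For $g_0$,
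\begin{equation}\label{eq:normal}
 \KK(q)=\tfrac14\bigl|[X,Y]_{\tfr_p^\perp}\bigr|^2+\bigl|[X,Y]_{\tfr_p}\bigr|^2 .
\end{equation}

The abelian planes in $\tfr^\perp$ form a single $T$-orbit, namely the complex lines $\C u$ with $|u_1|=|u_2|=|u_3|=1$. This is the classical uniqueness of the complex Hadamard matrix of order three; see also~\cite[Lemma 4.2]{GL}. Since $\tfr_{p_0}=\C\one$, where $\one=(1,1,1)$, the zero planes of $g_0$ form the eight-dimensional manifold
\[
 \FF_0=\{q_b:b\in G\},\qquad q_b=\Ad_b\tfr\subset T^*_{bp_0}M .
\]
The map $b\mapsto q_b$ is a finite covering. Its deck group acts on the right and is generated by $\omega I$, by $\Delta=\diag(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$, and by the permutation matrices multiplied by their signs.

\subsection{The background metrics}
Let $H_1,H_2$ and $H_3=i\diag(1,-1,0)$ be the basis of $\su(2)$ given by $i$ times the Pauli matrices. For $c>0$ and small $c',\sigma,\eta\ge0$, define a symmetric endomorphism of $\gfr$ by
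\[
 AH_1=c(1+\eta)H_1,\quad AH_2=cH_2,\quad AH_3=c(1+\sigma)H_3,\quad AZ=c'Z,\quad A\pfr=0 .
\]
The background metric $g$ is given by
\[
 g^*(\mu)=|\mu|^2+\ip{A\mu}\mu .
\]
Let $B=L$ if $c'>0$ and $B=\SU(2)$ if $c'=0$, with the right-invariant cometric $A$. Then
\begin{equation}\label{eq:submersion}
 B\times(M,g_0)\longrightarrow(M,g),\qquad (l,p)\longmapsto lp,
\end{equation}
is a Riemannian submersion. The factor $B$ is a positively curved three-sphere, or locally its product with a line. The involution $\iota=\exp(\pi Z)=\diag(-1,-1,1)$ is an isometry of $g$.

\begin{proposition}\label{prop:background}
The metric $g$ has the following properties.
\begin{enumerate}
\item It is nonnegatively curved, and its zero planes form the set $\FF=\{q_b:b_{31}=0\}$.
\item On $\{b_{31}=0\}$ the vector fields
\begin{equation}\label{eq:flow}
 \partial_Xb=bX+A(\Ad_bX)\,b\qquad(X\in\tfr)
\end{equation}
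commute. Their orbits project to totally geodesic flat surfaces, on which $\partial_X$ is the parallel field dual to $\Ad_bX$.
\item Near a \emph{regular} plane of $\FF$, where $b_{32}b_{33}\ne0$, the set $\FF$ is a manifold and $\KK\ge a\dist(\cdot,\FF)^2$. Near any other plane of $\FF$ the Grassmann bundle has coordinates including $u\in\R^6$ and $s,t\in\R^2$ such that
\[
 \FF=\{u=0,\ s\otimes t=0\},\qquad \KK\ge a(|u|^2+|s|^2|t|^2).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
O'Neill's formula~\cite{ONeill} for \eqref{eq:submersion} gives $\KK\ge a(|[X,Y]|^2+|[X_\lfr,Y_\lfr]|^2)$.

Tilt a basis $X_1,X_2$ of $q_I=\tfr$ by $\dot X_1,\dot X_2\in\one^\perp\subset\C^3$. The derivative of the bracket is $[X_1,\dot X_2]-[X_2,\dot X_1]$, and this map is onto $\C^3$. Indeed, if $w$ is orthogonal to its image, then $[X,w]\in\C\one$ for all $X\in\tfr$, and taking $X\in\ker\alpha_j$ for each $j$ gives $w=0$. As $\FF_0$ has codimension six, $|[X,Y]|$ is comparable to the distance from $\FF_0$.

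On $q_b$ we have $[X_\lfr,Y_\lfr]=-[X_\pfr,Y_\pfr]$. The columns in $\C^2$ that define $X_\pfr,Y_\pfr$ have a real Gram matrix. It is the covariance matrix of the eigenvalues of $-iX,-iY$ for the probabilities $|b_{3j}|^2$. The squared norm of the bracket is twice its determinant, which is a constant multiple of $|b_{31}b_{32}b_{33}|^2$. This gives the lower bounds in (iii), with $s,t$ the two small entries of the last row.

Suppose $b_{31}=0$. The $\su(2)$-components of $q_b$ are dependent, so its horizontal lift is tangent to a totally geodesic flat $X\mapsto(l(X),b\exp(X)p_0)$. The tangential part of a vertical Killing field is a bounded Killing field on this flat and vanishes at one point. Hence the flat is horizontal and projects to a totally geodesic flat. Differentiating $l(X)b\exp X$ gives \eqref{eq:flow}.
\end{proof}

From now on a \emph{flat} is one of these surfaces. Let $b_{31}=0$, let $v\in\C^2$ be the first column of $b$, and define $n\in S^2$ and $z,\rho,\theta$ by
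\[
 H=i(2vv^*-I_2)=\sum n_jH_j,\qquad z=|b_{33}|^2-|b_{32}|^2,\qquad \rho e^{i\theta}=2b_{32}\overline{b_{33}} .
\]
Thus $\rho=\sqrt{1-z^2}$. Transposing the last two columns reverses the signs of $z$ and $\theta$. One computes
\begin{equation}\label{eq:beta}
 (\Ad_bX)_\lfr=\beta(X)H-\tfrac12\nu(X)Z,\qquad
 \beta=\tfrac34\lambda_1-\tfrac z4\alpha_1,\qquad \nu=-\tfrac12\lambda_1-\tfrac z2\alpha_1 .
\end{equation}
Equation \eqref{eq:flow} therefore gives
\begin{equation}\label{eq:entries}
 \partial_Xb_{3j}=i(\lambda_j+c'\nu)(X)\,b_{3j},\qquad
 \partial_Xv=i(\lambda_1-\tfrac12c'\nu)(X)\,v+\beta(X)(AH)v .
\end{equation}
In particular $\partial_Xz=0$, $\partial_X\theta=\alpha_1(X)$ and $\partial_Xn=\beta(X)\,\EE n$, where $\EE$ is the Euler field
\begin{equation}\label{eq:Euler}
 \EE n=\pm2c\,\bigl(-\sigma n_2n_3,\ (\sigma-\eta)n_1n_3,\ \eta n_1n_2\bigr).
\end{equation}
The function $\ell=\eta n_1^2+\sigma n_3^2$ is constant on flats. If $\eta<\sigma$, the planes with $(\ell,z^2)=(\sigma,1)$ are exactly those of the flat $\Sigma$.

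\subsection{The two sheets}
Let $r_1,r_2,r_3$ be the squared lengths of the projections of the third standard basis vector to the lines of $p$. As in~\cite{GL}, put $\Psi=\sum r_j^2$. At $bp_0$, with $b_{31}=0$,
\begin{equation}\label{eq:r}
 r_j=\tfrac13\bigl(1+\rho\cos(\theta+2\pi j/3)\bigr),\qquad \Psi=\tfrac12-\tfrac16z^2 .
\end{equation}
We write $\CC=\{\Psi=\frac13\}$, $U=\{\frac13<\Psi<\frac12\}$ and $\BB=\{\Psi=\frac12\}$.

Choose a unitary frame along the lines of $p$, and let $y\in\C^3$ be the coordinates of the third standard basis vector. In this frame $T^*_pM=\C^3$. The planes of $\FF_0$ over $p$ are the lines $\C u$ with $|u_j|=1$ and $u_1u_2u_3=-1$. The three choices of $u$ for one plane correspond to its three elements $V=iu$ conjugate to $i\diag(-2,1,1)$. The plane belongs to $\FF$ when $Vy=iy$ for one of them, that is, when
\begin{equation}\label{eq:triangle}
 u_3y_2+\bar u_2y_3=y_1 .
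\end{equation}
Where $\Psi<\frac12$ we take $y_j=\sqrt{r_j}$. These numbers are the sides of a triangle of area $|z|/(4\sqrt3)$, with opposite angles $\phi_j$. The solutions of \eqref{eq:triangle} give two \emph{sheets}
\[
 q_\pm=\C\,(e^{\pm i\phi_1},e^{\pm i\phi_2},e^{\pm i\phi_3}).
\]
Locally they are smooth plane fields, both covered by $\{z>0\}$. They satisfy $q_+\cap q_-=0$ on $U$ and coincide on the four-manifold $\CC$. The functions $\psi_j=\phi_j-\pi/3$ have sum zero and give coordinates normal to $\CC$, and $(\rho,\theta)$ are polar coordinates there. A \emph{form} on a family of planes is a smooth choice of a quadratic form on each plane.

\begin{lemma}\label{lem:interpolation}
Forms on the two sheets that agree over $\CC$ are the restrictions of a smooth tensor on $\{\Psi<\frac12\}$.
\end{lemma}
\begin{proof}
By partitions of unity the assertion is local, and it is clear on $U$. Near $\CC$ parametrize the sheets by $w=\lambda(e^{\pm i\psi_j})_j$, $\lambda\in\C$. The coefficients of $\lambda^2$ and of $|\lambda|^2$ in the given forms can be written $f_0\pm(f_1\psi_1+f_2\psi_2)$ with smooth $f_j$. The tensors $w_2w_3,w_3w_1,w_1w_2$ restrict to $e^{\mp i\psi_j}\lambda^2$. The tensors $|w_1|^2,\Imag w_1\bar w_2,\Imag w_2\bar w_3$ restrict to $|\lambda|^2$ times $1,\pm\sin(\psi_1-\psi_2),\pm\sin(\psi_2-\psi_3)$. For both triples the matrix of coefficients $(f_0,f_1,f_2)$ is invertible along $\CC$.
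\end{proof}

\section{The second variation along the flats}\label{sec:variation}
For tensors $h,k$ define $g_\eps$ by $g_\eps^*=g^*-\eps h-\eps^2k$, and expand its curvature function as
\[
 \KK_\eps=\KK+\eps\LL h+\eps^2(\mathcal Rh+\LL k)+O(\eps^3).
\]
At a zero plane $q$ with $\LL h(q)=0$, put
\begin{equation}\label{eq:Q}
 \QQ(h)=\mathcal Rh+\inf_{\dot q}\bigl(d(\LL h)(\dot q)+\tfrac12\Hess\KK(\dot q,\dot q)\bigr)\in[-\infty,\infty),
\end{equation}
where $\dot q$ runs over the tangent space of the Grassmann bundle. Thus $\QQ(h)+\LL k$ is the infimum of $\lim\eps^{-2}\KK_\eps(q_\eps)$ over smooth curves starting at $q$.

\subsection{Rules of computation}
The next lemma is local. Its first three parts hold for a totally geodesic flat surface $F$ in any nonnegatively curved manifold. We use affine coordinates on $F$, with coordinate fields $\partial_1,\partial_2$ dual to the chosen covector basis. The \emph{jet} of a tensor or a vector field along $F$ is the $1$-jet of the corresponding function on the cotangent bundle, taken at the covectors dual to $TF$. For a tensor with lowered indices it amounts to $h(\partial_i,\cdot)$ and $(\nabla h)(\partial_i,\partial_j)$. For a vector field $\zeta$ put $\DD\zeta=-\Lie_\zeta g^*$. This is twice the derivative of the function $\mu\mapsto\mu(\zeta)$ along the geodesic flow.

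\begin{lemma}\label{lem:rules}
Along $F$ the following hold, where $\LL h=0$ is assumed in \textup{(ii)--(iv)}.
\begin{enumerate}
\item $\LL k=\partial_1\partial_2k_{12}-\frac12\partial_1^2k_{22}-\frac12\partial_2^2k_{11}$. In particular $\LL$ is defined on forms.
\item $\QQ(h)$ depends only on the jet of $h$ along $F$.
\item $\QQ(h+\DD\zeta)=\QQ(h)-\LL\bigl(\Lie_\zeta(h+\frac12\DD\zeta)\bigr)$. The restriction to $F$ of the last tensor depends only on the jets of $h$ and $\zeta$.
\item Let $\tilde h$ be a tensor on $B\times M$ that agrees with $h$ on covectors pulled back by \eqref{eq:submersion}. Then $\QQ(h)\ge\QQ(\tilde h)$, the latter taken along the horizontal lift of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
With indices lowered, $g_\eps=g+\eps h+\eps^2(k+h^2)+O(\eps^3)$, where $h^2(X)=|h(X,\cdot)|^2$. The second fundamental form of $F$ is $\eps\II+O(\eps^2)$, where
\begin{equation}\label{eq:II}
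 g(\II(X,X),\zeta)=(\nabla_Xh)(X,\zeta)-\tfrac12(\nabla_\zeta h)(X,X)
\end{equation}
for normal $\zeta$. An $\eps$-dependent reparametrization of the Grassmann bundle only translates $\dot q$ in \eqref{eq:Q}, so we may expand about the fixed tangent planes of $F$. By Gauss' equation, their curvature numerator is the intrinsic one plus
\begin{equation}\label{eq:Gauss}
 \eps^2\bigl(|\II_{12}|^2-g(\II_{11},\II_{22})\bigr)+O(\eps^3).
\end{equation}
This proves (i). By Codazzi's equation, the derivative of the numerator under normal tilts $\dot X_1,\dot X_2$ of $\partial_1,\partial_2$ is
\begin{equation}\label{eq:Codazzi}
 2\eps\bigl(g(C_2,\dot X_1)-g(C_1,\dot X_2)\bigr)+O(\eps^2),\qquad C_j=\nabla_1\II_{2j}-\nabla_2\II_{1j}.
\end{equation}
By the second Bianchi identity, its derivative under a normal displacement $\zeta$ is
\begin{equation}\label{eq:Bianchi}
 (\nabla_1R)(\zeta,\partial_2,\partial_2,\partial_1)+(\nabla_2R)(\zeta,\partial_1,\partial_1,\partial_2).
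\end{equation}
The coefficient of $\eps$ here consists of derivatives of the $C_j$ and of background curvature terms in which one $\partial_j$ is replaced by the corresponding value of $\II$. Tangential displacements contribute nothing at order $\eps$, because $\LL h=0$. This proves (ii).

For (iii), pull $g^*-\eps h$ back by the time-$\eps$ flow of $\zeta$. The last assertion holds because $\Lie_\zeta$ is a Poisson bracket with $\mu(\zeta)$, and the geodesic flow preserves the covectors dual to $TF$. Part (iv) is O'Neill's formula, since \eqref{eq:submersion} is a Riemannian submersion for the perturbed cometrics too.
\end{proof}

Oscillating terms will be removed as follows. If $\Phi_s$ is the flow of a vector field $\partial$ and $f$ is smooth, two integrations by parts give
\begin{equation}\label{eq:average}
 f+\partial^2\!\int_{-R}^R\frac{(R-|s|)^2}{4R}\,f\circ\Phi_s\,ds=\frac1{2R}\int_{-R}^Rf\circ\Phi_s\,ds .
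\end{equation}

\subsection{From the second variation to the metric}
Call a smooth tensor $h$ \emph{admissible} if $\LL h=0$ on $\FF$. Every tensor that vanishes on the planes of $\FF$ is admissible. At regular planes, $\QQ$ is a quadratic form on admissible tensors, and it depends smoothly on the plane and on $A$.

In the singular coordinates of Proposition~\ref{prop:background}, $\KK$ vanishes to second order on both branches of $\FF$. By Taylor's formula it is a quadratic form in $(u,s\otimes t)$ with smooth coefficients. Likewise, for admissible $h$, the function $\LL h$ is a linear form in $(u,s\otimes t)$ with smooth coefficients. Hence $|\LL h|\le C\sqrt\KK$, so $\QQ(h)$ and the mixed terms $\QQ(h,h')$ stay bounded as one approaches $\CC$.

\begin{proposition}\label{prop:nonlinear}
Let $h$ be admissible, let $k$ be smooth, and let $\varpi\ge0$ be a function on $M$ such that $\varpi^{1/20}$ is Lipschitz. Suppose that
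\[
 |\nabla^jh|\le C\varpi^{0.99},\qquad |\nabla^jk|\le C\varpi^{1.98}\qquad(0\le j\le5),
\]
and that $\QQ(h)+\LL k\ge a\varpi^2$ at all regular planes. Then there is $a'>0$ such that $\KK_\eps\ge a'\eps^2\varpi^2$ on all planes, for all small $\eps>0$.
\end{proposition}
\begin{proof}
Where $\varpi=0$ the curvature is unchanged. Let $q$ be a plane at a point $p$ with $\delta=\eps\varpi(p)^{0.99}>0$. For small $\eps$, the function $\varpi$ is comparable to $\varpi(p)$ within distance $O(\delta^{1/10})$ of $p$. There $\eps h=O(\delta)$ and $\eps^2k=O(\delta^2)$ in $C^5$, and the remainder in the expansion of $\KK_\eps$ is $O(\delta^3)$. We may assume $\KK_\eps(q)\le C\delta^2$, so that $\KK(q)=O(\delta)$ and $q$ is near $\FF$. We treat a singular chart, with $|s|\le|t|$. In a regular chart only the first of the following two cases occurs.

Suppose $|t|\ge\delta^{1/10}$. Let $q'$ be the regular plane obtained by setting $u=s=0$, and let $D=|u|+|s|$. From $\KK(q)\ge a\delta^{1/5}D^2$ we get $D=O(\delta^{2/5})$. Then $\KK(q)\le C\delta D+C\delta^2$, which improves this to $D=O(\delta^{4/5})$. Taylor expansion at $q'$ and \eqref{eq:Q} give
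\[
 \KK_\eps(q)\ge\eps^2\bigl(\QQ(h)+\LL k\bigr)(q')-C\delta^{12/5}.
\]

Suppose $|t|<\delta^{1/10}$. Now $|\eps\LL h|\le C\delta\sqrt\KK$ at $q$, so $|u|+|s||t|=O(\delta)$. Change $(s,t)$, keeping $s\otimes t$ fixed, until $|t|=\delta^{1/10}$. The coefficients of the quadratic and linear forms above move by $O(\delta^{1/10})$ and $O(\delta^{11/10})$. Thus $\KK_\eps$ changes by $O(\delta^{21/10})$, and the first case applies.

In both cases $\KK_\eps(q)\ge a\eps^2\varpi(p)^2-C\eps^{2.1}\varpi(p)^{2.079}$.
\end{proof}

\section{Two perturbations with positive second variation}\label{sec:models}
For a local section $\kappa$ of the bundle $p\mapsto\tfr_p$, put
\[
 h_\kappa(\mu)=i\tr(\kappa\mu^2).
\]
In a frame adapted to $p$, this is $\sum t_j|w_j|^2$ with $\sum t_j=0$. Constant coefficients $t_j$ give the homogeneous deformations of $g_0$ on $W_2$ studied by Wallach~\cite{Wallach}. For every $\kappa$, the tensor $h_\kappa$ vanishes on all planes of $\FF_0$. Write $\kappa(bp_0)=\Ad_b(x(b)\one)$. The complex function $x$ satisfies
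\begin{equation}\label{eq:equivariance}
 x(\omega b)=x(b),\qquad x(b\Delta)=\omega x(b).
\end{equation}
The second perturbation is
\[
 h_Z(\mu)=\ip Z\mu\,\ip{H_1-H_2}\mu .
\]
By \eqref{eq:beta} it restricts on $\FF$ to a multiple of $(n_1-n_2)\beta\nu$. Since $n$ is constant in the direction $\ker\beta$, Lemma~\ref{lem:rules}(i) shows that $h_Z$ is admissible.

A function has \emph{frequency} $\xi\in\tfr^*$ if $\partial_Xx=i\xi(X)x$, with $\xi$ constant along flats. We measure frequencies in the Euclidean norm with $|\alpha_j|=1$.

\begin{proposition}\label{prop:models}
Let $c',\sigma>0$. At planes with $z\ne0$,
\[
 \QQ(h_\kappa)\ge\QQ_0(x),\qquad \QQ(h_Z+h_\kappa)\ge z^2\QQ_1(n)+\QQ_0(x),
\]
where $\QQ_0,\QQ_1$ have the following properties.
\begin{enumerate}
\item $\QQ_0(x)$ is a Hermitian form with constant coefficients in the derivatives $\partial^Ix$, $|I|\le2$. If $x$ has frequency $\xi$, then
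\begin{equation}\label{eq:disc}
 \QQ_0(x)\ge a_0(1+|\xi|)^3(1-3|\xi|)\,|x|^2
\end{equation}
for a fixed $a_0>0$.
\item $\QQ_1$ is a smooth even function on $S^2$, depending smoothly on $\eta$. For $\eta=0$ and $n_3=0$ it equals $a_1(n_1+n_2)^2$, with $a_1>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lift $h_Z$ to a right-invariant tensor on $B$. Lift $h_\kappa$ to the factor $M$, using the section $\Ad_{l^{-1}}\kappa(lp)$. The jet of the second lift along the lifted flat involves only the values of this section on that flat, because each $h_\kappa$ vanishes on $\FF_0$. By Lemma~\ref{lem:rules}(ii) we may locally replace it by a section independent of $l$. The perturbed metric on $B\times M$ is then a product, and its curvature numerator is the sum of those of the factors. By Lemma~\ref{lem:rules}(iv) it remains to compute $\QQ$ on each factor.

\emph{The factor $(M,g_0)$.} We work along $\exp(X)p_0$ and trivialize by $\exp X$. The normal space is $\one^\perp\subset\C^3$. If $\Pi$ is the projection onto it, the normal connection is $\partial_X+\frac12\Pi\ad_X$. We have $h_\kappa(X,\cdot)=-\frac x2(\lambda_j(X))_j$. Apply \eqref{eq:II} to action fields, and recall that $h_\kappa$ vanishes on all translates of the flat. This gives
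\[
 \II(X,X)=(\partial_X+\ad_X)\,h_\kappa(X,\cdot).
\]
The intrinsic term $\LL(h_\kappa^2)$ is a constant multiple of $(\partial_1^2+\partial_2^2)|x|^2$. Since $\FF_0\to M$ is a submersion and $\LL h_\kappa=0$ on $\FF_0$, only tilts matter in \eqref{eq:Q}.

Both $\II$ and $C_j$ are complex-linear in $x$ with constant coefficients, so it suffices to compute them for $x=e^{-i\xi}$. Identify $\tfr^*$ with $\C$ so that the $\alpha_j$ are the cube roots of unity. Then $\lambda_j$ is a fixed multiple of the vector $\alpha_j^\perp$ obtained from $\alpha_j$ by a quarter turn. Put $t_j=\Real(\xi\bar\alpha_j)$. After a rescaling, which multiplies $\QQ$ by a positive constant, the $j$th component of $\II$ is $ix$ times the product of the real linear forms $\alpha_j-\xi$ and $\alpha_j^\perp$. Hence \eqref{eq:Gauss} contributes
\[
 \tfrac14\sum(1-t_j)^2=\tfrac34+\tfrac38|\xi|^2 .
\]
The Codazzi one-form in \eqref{eq:Codazzi} is the $\Pi$-projection of the vector with components
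\[
 -\tfrac x2\bigl((\tfrac12-\tfrac32t_j)\alpha_j+t_j\xi\bigr).
\]
We have the identity $t_j\xi+\frac12\bar\xi^2=(2t_j^2-\frac12|\xi|^2)\alpha_j$ in $\tfr^*$, and $\Pi$ kills terms independent of $j$. So the components can be replaced by $-\frac x2m_j\alpha_j$, where
\[
 m_j=\tfrac12(1+|\xi|^2)+\Real\bigl((\bar\xi^2-\tfrac32\xi)\bar\alpha_j\bigr).
\]
Put $w=[X_1,\dot X_2]-[X_2,\dot X_1]$, which ranges over $\C^3$. The linear term \eqref{eq:Codazzi} is the inner product of $w$ with a unit complex multiple of $m$. The quadratic term is $\frac14|\Pi w|^2+|w-\Pi w|^2$ by \eqref{eq:normal}. The minimum of their sum is
\[
 -|\Pi m|^2-\tfrac14|m-\Pi m|^2=-\tfrac32\bigl|\bar\xi^2-\tfrac32\xi\bigr|^2-\tfrac3{16}(1+|\xi|^2)^2 .
\]
For general $x$, the vector $xm$ is replaced by a second-order differential operator applied to $x$, so $\QQ_0$ is Hermitian. Adding the two contributions gives
\[
 \tfrac9{16}\bigl(1-6|\xi|^2+8\Real\xi^3-3|\xi|^4\bigr)\ge\tfrac9{16}(1+|\xi|)^3(1-3|\xi|).
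\]

\emph{The factor $B$.} The perturbed metric is a connection metric with fibers of constant length over the unperturbed $\SU(2)$. Its connection form is $dt+\eps\vartheta$, where $\vartheta$ is right-invariant and a nonzero multiple of $\ip{A^{-1}(H_1-H_2)}\cdot$. The flat projects to the plane spanned by $\partial_t$ and the unit vector $e_1$ along $AH$, with area factor proportional to $z$, by \eqref{eq:beta}.

Let $J=R(\cdot,e_1)e_1$ on $e_1^\perp$, and let $E$ be the vector dual to $d\vartheta(e_1,\cdot)$ along the geodesic tangent to $e_1$. Tilt the unit vertical vector by a horizontal vector $\eps\dot X\perp e_1$. By O'Neill's formulas the coefficient of $\eps^2$ in the curvature is, for a suitable scale of $\vartheta$,
\[
 \tfrac14|E|^2\pm\ip{\nabla_{e_1}E}{\dot X}+\ip{J\dot X}{\dot X};
\]
compare~\cite{CDR}. Here inner products are those of the metric on $\SU(2)$. Thus $\QQ_1$ is a positive smooth multiple of $|E|^2-\ip{J^{-1}\nabla_{e_1}E}{\nabla_{e_1}E}$.

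For $\eta=0$ this is a Berger sphere, and $e_1$ is horizontal when $n_3=0$. Complete $e_1$ to a right-invariant orthonormal frame with $e_3$ along $H_3$. After scaling, with $\tau^2=1/(1+\sigma)<1$,
\[
 \nabla_{e_1}e_2=\tau e_3,\qquad\nabla_{e_1}e_3=-\tau e_2,\qquad J=\diag(4-3\tau^2,\tau^2).
\]
The field $E=E_2e_2+E_3e_3$ has constant coefficients, and the expression above equals $4(1-\tau^2)E_3^2/(4-3\tau^2)$. Finally $E_3=-\vartheta([e_1,e_3])$ is a nonzero constant multiple of $n_1+n_2$.
\end{proof}

\section{Separating the two sheets}\label{sec:separation}
A function $x$ on $\{0<z<1\}$ satisfying \eqref{eq:equivariance} defines two local sections $\kappa_\pm$ over $U$, one for each sheet. We want one tensor that acts like $h_{\kappa_+}$ on $q_+$ and like $h_{\kappa_-}$ on $q_-$. The obstacle is the block $q_+\times q_-$. We remove it by adding a tensor $\DD\zeta$.

\subsection{The Hessian of \texorpdfstring{$\Psi$}{Psi}}
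Let $Y=(e^{i\phi_j})_j$ and $V=iY$, a basis of $q_+$. Under $\Ad_b$ they correspond to $\pm\sqrt3\,i\diag(0,1,-1)$ and $i\diag(-2,1,1)$, and we use the same letters for these elements of $\tfr$. For $X\in q_+$ let $X'\in q_-$ be its complex conjugate. Let $S$ be the $g_0$-Hessian of $\Psi$.

\begin{lemma}\label{lem:Hessian}
The bilinear form $S(X_1,X_2')$ on $q_+$ is symmetric, $S(V,V')=0$, and
\[
 S(V,Y')=\frac{z\rho^2(1+z^2+\rho\cos3\theta)}{18\sqrt3\,r_1r_2r_3},\qquad
 S(Y,Y')=\frac{z^2\rho^2(2-\rho\cos3\theta)}{9\,r_1r_2r_3}.
\]
\end{lemma}
\begin{proof}
The value $S(X,X)$ is the second derivative at $t=0$ of $\sum|(e^{-tX}y)_j|^4$. As $y$ is real, $S$ is invariant under conjugation. It vanishes on $q_+$, since $\Psi$ is constant on the $g_0$-flat tangent to $q_+$. Therefore $S(X_1,X_2')=2S(\Real X_1,\Real X_2)$. For real $X_1,X_2$ and $y^3=(y_j^3)_j$,
\[
 S(X_1,X_2)=12\sum r_j(X_1y)_j(X_2y)_j-2\,X_1y^3\cdot X_2y-2\,X_2y^3\cdot X_1y .
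\]
Let $e$ be the vector with first entry $(r_2-r_3)/y_1$ and the others obtained cyclically. The laws of sines and cosines give
\[
 (\Real V)y=0,\qquad(\Real V)y^3=-\frac z{2\sqrt3}\,e,\qquad(\Real Y)y=e,\qquad(\Real Y)y^3=\frac12e .
\]
Hence $S(V,V')=0$, $S(V,Y')=\frac{2z}{\sqrt3}|e|^2$ and $S(Y,Y')=24\sum r_je_j^2-4|e|^2$. Substitute the following consequences of \eqref{eq:r}:
\begin{gather*}
 \sum r_je_j^2=\tfrac12\rho^2,\qquad 108\,r_1r_2r_3=1+3z^2+\rho^3\cos3\theta,\\
 36\,r_1r_2r_3|e|^2=\rho^2(1+z^2+\rho\cos3\theta).\qedhere
\end{gather*}
\end{proof}

The second null direction of this form is spanned by
\[
 Y-\sqrt3\,z\,\frac{2-\rho\cos3\theta}{1+z^2+\rho\cos3\theta}\,V .
\]
Let $W=W(z,\theta)\in\tfr$ be its multiple with $\alpha_1(W)=1$. The mean of $(1+z^2+\rho\cos3\theta)^{-1}$ over $\theta$ is $(z\sqrt{3+z^2})^{-1}$. So the mean of $W$ is
\begin{equation}\label{eq:Wstar}
 W_*=\tfrac i2\diag(0,1,-1)\pm\tfrac12\bigl(\sqrt{3+z^2}-z\bigr)V,
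\end{equation}
with a fixed sign that plays no role. Call $\xi$ \emph{nonresonant} at $z\in(0,1]$ if $\xi(V)\ne0$ and $\xi(W_*)\notin\Z$.

\subsection{Removing the mixed block}
\begin{proposition}\label{prop:separation}
Let $x$ satisfy \eqref{eq:equivariance} and have nonresonant frequency $\xi$. There is a vector field $\zeta_+$, annihilated by $q_+$, such that
\[
 (h_{\kappa_+}+\DD\zeta_+)(q_+,\,q_++q_-)=0 .
\]
It has the form $\Real(x\zeta_\xi)$, where the $L$-invariant complex field $\zeta_\xi$ depends smoothly on nonresonant $(\xi,\rho,\theta)$, up to and including $\rho=0$.
\end{proposition}
\begin{proof}
If $q_+$ annihilates $\zeta$, then $\DD\zeta$ vanishes on $q_+$, because the geodesic flow preserves the sheet. Suppose moreover that $\zeta$ is $L$-invariant, so that it preserves $\ip{A\mu}\mu$. Then for every function $f$,
\begin{equation}\label{eq:Df}
 \DD(f\zeta)(X,\cdot)=f\,(\Lie_\zeta g_0)(X,\cdot)+(\partial_Xf)\,\zeta\qquad(X\in q_+).
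\end{equation}

We choose an $L$-invariant frame of $q_+^\perp$. Let $\zeta_1,\zeta_2\in q_++q_-$ be dual to $V'/\rho$ and $W'/\rho$. Let $\zeta_3=\nabla\Psi/\rho$ and $\zeta_4=J\zeta_3$, where the gradient is that of $g_0$ and $J$ is multiplication by $i$ on $\C^3$. These two are orthogonal to both sheets. Since
\[
 Y-\omega Y'=2ie^{i\pi/3}(\sin\psi_j)_j,
\]
the vectors $V'/\rho,W'/\rho$ modulo $q_+$ and the frame $\zeta_j$ extend smoothly to $\rho=0$ in polar coordinates. So do the covectors
\[
 (\Lie_{\zeta_j}g_0)(X,\cdot)=\ip{\nabla_X\zeta_j}\cdot-\ip{\zeta_j}{\nabla_{(\cdot)}X},
\]
because $q_+$ is smooth across $\CC$ and tangent to the levels of $\rho$.

Write bilinear forms on $q_+\times q_-$ as matrices in the bases $(V,W)$ and $(V'/\rho,W'/\rho)$. By \eqref{eq:Df}, the fields $f_3\zeta_3$ and $f_4\zeta_4$ contribute no derivatives of $f_3,f_4$. We have $\Lie_{\nabla\Psi}g_0=2S$. Also $\nabla J$ is totally skew, because $[X,JX]\in\tfr_p$, and therefore
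\[
 (\Lie_{J\nabla\Psi}g_0)(\cdot,\cdot)=-S(J\cdot,\cdot)-S(\cdot,J\cdot).
\]
Here $JY=V$ and $JV'=Y'$. By Lemma~\ref{lem:Hessian}, $\zeta_3$ gives a nonzero symmetric matrix with zero diagonal, and $\zeta_4$ gives a nonzero skew matrix. Both remain nonzero at $\rho=0$. Thus $f_3,f_4$ are uniquely determined by the two off-diagonal equations, and it remains to solve the diagonal ones.

For invariant $\zeta$, the number $(\Lie_\zeta g_0)(V,V')$ is the $\zeta$-derivative of the inner product of the action fields of $V,V'\in\lfr$. That function is $\ip V{V'}-\ip{V_{\tfr_p}}{V'_{\tfr_p}}$, which is critical at the point in question. So this number is zero.

The entries of $h_{\kappa_+}$ have the form $\Real(xF)$ with $F$ smooth in $(\rho,\theta)$. Put $f_j=\Real(x\varphi_j)$ with $\varphi_j=\varphi_j(\xi,\rho,\theta)$. Since $\partial_V\theta=0$ and $\partial_W\theta=1$, the diagonal equations become
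\[
 i\xi(V)\varphi_1=F_1,\qquad
 \partial_\theta\varphi_2+\bigl(i\xi(W)+\gamma_2\bigr)\varphi_2=F_2-\gamma_1\varphi_1,
\]
with smooth real $\gamma_1,\gamma_2$. The first is solvable because $\xi(V)\ne0$. The monodromy of the second has argument $-2\pi\xi(W_*)\notin2\pi\Z$. Hence it has a unique $2\pi$-periodic solution, which is smooth in the parameters. Uniqueness makes the resulting field invariant under the deck transformations.
\end{proof}

For a finite sum $x$ of such functions, add the fields $\zeta_+$, and define $\zeta_-$ on the other sheet in the same way. There is a unique tensor $h[x]$ on $U$ that vanishes on $(q_++q_-)^\perp$ and satisfies
\begin{equation}\label{eq:hx}
 h[x](q_\pm,\cdot)=(h_{\kappa_\pm}+\DD\zeta_\pm)(q_\pm,\cdot).
\end{equation}
It vanishes on $\FF$. Since \eqref{eq:hx} holds on open sets, its two sides have the same jet along every flat of the sheet in question.

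\subsection{Small nonresonant frequencies}
\begin{lemma}\label{lem:frequencies}
Let $c\in(0,1)$ be irrational and let $z\in(0,1]$. There are integers $m_1\equiv0\pmod2$ and $-m_2\equiv m_3\equiv1\pmod3$ such that
\[
 \xi=m_1c\beta+m_2\lambda_2+m_3\lambda_3
\]
is nonresonant at $z$ and $\frac1{10}<|\xi|<\frac13$. Different triples give different $\xi$.
\end{lemma}
\begin{proof}
The last assertion follows by evaluating on $V$, as $\beta(V)=-\frac32$. Let $\Gamma$ be the group of $D\in\tfr$ for which $3\lambda_2(D)$, $3\lambda_3(D)$ and $2c\beta(D)$ are integers. By Kronecker's theorem, the available frequencies are dense in
\[
 \{\xi:(\xi+\alpha_1)(D)\in\Z\text{ for all }D\in\Gamma\}.
\]
The group $\Gamma$ contains no nonzero multiple of $V$, so its rank is at most one. If it is trivial we are done. Let $\Gamma=\Z D$. Since $\alpha_1(D)\in\frac13\Z$, the displayed set contains a line $\xi(D)=\text{const}$ at distance at most $1/(3|D|)$ from the origin.

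The shortest vectors of the lattice $\{3\lambda_j(D)\in\Z\}$ are the permutations of $\frac i3\diag(0,1,-1)$. On them $|\beta|$ equals $z/6$ or $(3\pm z)/12$, so they do not lie in $\Gamma$. All other nonzero lattice vectors have dual norm at least $2/\sqrt3>1$. Hence the line meets the annulus $\frac1{10}<|\xi|<\frac13$ in a set containing a segment.

Only finitely many points of this segment are resonant, unless $D$ is parallel to $W_*$. In that case $\sqrt{3+z^2}-z$ is rational by \eqref{eq:Wstar}, hence so is $z$, and hence so is $\beta(D)$. This number is nonzero, because
\[
 |\beta(W_*)|\ge\tfrac34\bigl(\sqrt{3+z^2}-z\bigr)-\tfrac z4>0 .
\]
So $2c\beta(D)$ is irrational, a contradiction.
\end{proof}

\section{Removing the hypersurface of flats}\label{sec:fold}
Let $\FF_\BB=\{z=0\}$ be the part of $\FF$ over $\BB$. This section proves the following.

\begin{proposition}\label{prop:fold}
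Fix $c>0$. There are $z_0\in(0,1)$ and a smooth tensor $h_\BB$, vanishing on $\FF$ and odd under $\iota$, with the following property. If $c'$, $\sigma$ and $\eta/\sigma$ are positive and sufficiently small, there is a smooth tensor $k_\BB$ with
\[
 \QQ(h_\BB)+\LL k_\BB>0\qquad\text{on }\{|z|\le z_0\}.
\]
\end{proposition}

Until the last step of the proof we use the $L$-invariant background $c'=\sigma=\eta=0$, for which $H$ is constant on flats. All objects depend $L$-equivariantly on a parameter $P\in\pfr$.

\subsection{A model along one flat}
Fix a flat in $\BB$. After conjugating by $L$, we have $H=i\diag(1,-1,0)$. Write $P=P_{13}+P_{23}$ for the decomposition into root spaces, and $\mu_\perp$ for the component of $\mu$ in $\su(2)\ominus\R H$. Put
\[
 h_*(\mu)=\ip{[\mu_\perp,\tilde P]}\mu,\qquad\tilde P=P_{23}-P_{13}.
\]

\begin{lemma}\label{lem:foldmodel}
Along the flat, $h_*$ restricts to zero and $\QQ(h_*)\ge a|P_{13}|^2$.
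\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:beta}. With indices lowered, $h_*$ has the lift $c^{-1}\ip{\mathcal A(\dot l)}\mu$ to $\SU(2)\times M$, where $\mathcal A$ is the $\pfr$-valued one-form
\[
 \mathcal A(Kl)=\Ad_{l^{-1}}[K_\perp,\tilde P].
\]
The lifted flat lies over the geodesic $l=\exp(sH)$, along which $\mathcal A(\dot l)=0$. The components of $\mu$ are Killing forms of $g_0$. So \eqref{eq:II} reduces to a multiple of $\ip{d\mathcal A(\dot l,\cdot)}\mu$. In particular $\II$ is tangent to $\SU(2)$ and orthogonal to $H$. For $K\perp H$,
\[
 d\mathcal A(Hl,Kl)=-\Ad_{l^{-1}}[K,[H,\tilde P]].
\]

Take $\partial_1,\partial_2$ along $V$ and $Y$. Then $\partial_2$ is tangent to the factor $M$, while $\Ad_bV\in\lfr$ and $\Ad_bY$ lies in the $(2,3)$ root space. Therefore $\II_{11}=\II_{22}=0$. In right trivialization $\II_{12}$ is a nonzero constant multiple of $[[H,P_{13}],\Ad_bY]$.

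Along the flat, $\Ad_bY$ evolves by $\Ad_{\exp sH}$, which multiplies its $(3,2)$ entry by $e^{is}$. So the $(1,2)$ entry of $\II_{12}$ is multiplied by $e^{is}$. This is the effect of $\Ad_{\exp(sH/2)}$, which is parallel transport. Hence $\II$ is parallel and \eqref{eq:Codazzi} vanishes at order $\eps$. So does \eqref{eq:Bianchi}: each remaining curvature term contains both $\II_{12}$ and $\partial_2$, which are tangent to different factors. The square of the lifted tensor restricts to a constant form on the flat, so the intrinsic term vanishes too. Thus the lift has $\QQ=|\II_{12}|^2$, and Lemma~\ref{lem:rules}(iv) applies.
\end{proof}

The tensor $h_*$ depends on the flat. We must realize these models, up to terms $\DD\zeta$, by a single smooth tensor.

\subsection{An extension lemma}
Order the lines of a point near $\BB$ so that $r_3$ is the smallest, or nearly so, and normalize $y$ projectively to $(1+\tau,1,y_3)$ with $\tau$ real. Choose the frames by rotating a fixed frame for $y=(1,1,0)$ in the plane spanned by the two vectors $y$. This gives a slice for the $L$-action on $W_2$, with coordinates $(\tau,y_3)$. The isotropy circle of its origin acts by
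\[
 y_3\mapsto e^{it}y_3,\qquad w\mapsto(e^{-it}w_1,e^{it}w_2,w_3).
\]
It has weights $0,\pm1$ on $\pfr\otimes\C$. So equivariant objects linear in $P$ correspond to objects on the slice of weight $0$ or $\pm1$. Those quadratic in $P$ have weight at most $2$ in absolute value.

On $\FF_0$ put $u_2=d$ and $u_3=e^{is}$. Then $d$ has weight one. By \eqref{eq:triangle},
\begin{equation}\label{eq:chart}
 \FF=\{y_3=d(1+\tau-e^{is})\},\qquad\FF_\BB=\FF\cap\{s=0\}.
\end{equation}
Put $\Theta=|y_3|^2-\tau^2$, so that $\BB$ is the cone $\Theta=0$. We call the points of the orbit $\tau=y_3=0$ \emph{vertices}. On $\FF_\BB$ they are given by $\cos3\theta=-1$.

Along $\FF_\BB$ the projection $\FF\to M$ has a one-dimensional kernel, spanned by $\partial_{\arg d}+\tau\partial_s$. It moves a covector $X\in q$ with a velocity $\dot X$. The map $X\mapsto\dot X\bmod q$ is nonzero and complex-linear, hence injective. Also $\Theta=2(1+\tau)(1-\cos s)$ on $\FF$. By Whitney's theorem on even functions~\cite{Whitney}, every smooth function of $(\tau,s)$ that is even in $s$ is therefore a smooth function of $(\tau,\Theta)$.

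On $\{s=0\}\subset\FF_0$ the planes are $w=\lambda(-\bar d,d,1)$. Hence for every complex-valued quadratic form $\ee$ in $(\lambda,\bar\lambda)$ and every $|j|\le2$, there is a constant tensor $\ee_j$ of weight $j$ that restricts there to $d^j\ee$.

\begin{lemma}\label{lem:extension}
\leavevmode
\begin{enumerate}
\item Every equivariant form on $\FF_\BB$ that is quadratic in $P$ is the restriction of a smooth tensor.
\item Let $\mathfrak h$ be a form on $\FF$, defined near $\FF_\BB$ and vanishing on it. Let $j_q$, $q\in\FF_\BB$, be a smooth family of jets of tensors, each agreeing with $\mathfrak h$ to first order along $\FF$. Suppose that both are equivariant and linear in $P$, and that $j_q(q,\cdot)=0$ over the vertices. Then there is a smooth tensor, equivariant and linear in $P$, that has the jets $j_q$ and restricts to $\mathfrak h$ near $\FF_\BB$.
\end{enumerate}
\end{lemma}
\begin{proof}
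Using $L$-invariant partitions of unity and averaging over $S_3$, we may work locally in $\tau$ on the slice, with a fixed weight $j$. For (i), use combinations of the $\ee_j$ with coefficients depending on $\tau$. For (ii) we have $|j|\le1$.

\emph{Step 1: the jets.} On $\{s=0\}$ the tensors
\begin{equation}\label{eq:generators}
 y_3\ee_{j-1}-\tau\ee_j,\qquad\bar y_3\ee_{j+1}-\tau\ee_j
\end{equation}
restrict to $(\bar dy_3-\tau)d^j\ee$ and $(d\bar y_3-\tau)d^j\ee$. The two functions in parentheses cut out $\FF_\BB$ transversally in $\{s=0\}$. After subtracting a combination of \eqref{eq:generators} with coefficients depending on $\tau$, we may therefore assume that $j_q$ vanishes to first order along $\{s=0\}$. The condition at the vertex persists, since these tensors vanish there.

The manifold $\{s=0\}$ submerses onto the base. So such a jet is determined by the eight components of $j_q(q,\cdot)$ transverse to $q$. These are subject to three independent conditions, coming from the direction $\partial_{\arg d}$. A basis of the resulting five-dimensional space is given by the jets of
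\[
 |w_1|^2-|w_3|^2,\quad|w_2|^2-|w_3|^2,\quad w_1w_2+w_3^2,\quad\overline{w_1w_2+w_3^2},\quad w_2\bar w_3+w_3\bar w_1 .
\]
Indeed, all five vanish on $\{s=0\}$. The last three have independent $s$-derivatives, while the first two vanish on $\FF_0$ and have independent jets. The first four have weight zero. The last has weight one, and may be replaced by its conjugate.

By hypothesis $j_q$ now vanishes at $\tau=0$, so it is divisible by $\tau$. On $\FF_\BB$ the functions $\tau,y_3,\bar y_3$ equal $\tau,\tau d,\tau\bar d$. Multiply each basis tensor by the one of these functions that gives weight $j$. A combination of the products realizes $j_q$.

\emph{Step 2: the restriction to $\FF$.} We may now assume that $j_q=0$. Then $\mathfrak h=d^js^2(\mathfrak f_0+s\mathfrak f_1)$, where the forms $\mathfrak f_0,\mathfrak f_1$ are smooth functions of $(\tau,\Theta)$. It suffices to find tensors with zero jets whose pairs $(\mathfrak f_0,\mathfrak f_1)$ span at the given value of $\tau$. We can then take a combination of them with coefficients depending on $(\tau,\Theta)$.

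At $\tau=0$ we argue as follows. The jet of $\Theta\ee_j$ is $\tau$ times a family to which Step 1 applies; let $h'$ realize that family. Then $\Theta\ee_j-\tau h'$ has zero jets, and $\mathfrak f_0=\ee$ at the origin. The tensor $\Theta(y_3\ee_{j-1}-\bar y_3\ee_{j+1})$ has zero jets, and $(\mathfrak f_0,\mathfrak f_1)=(0,-2i\ee)$ at the origin.

At $\tau\ne0$, the set $\BB$ is a smooth hypersurface with one plane $q$ over each point, and the kernel direction is transverse to $\FF_\BB$. Choose $h'$ with $h'(q,\cdot)=0$ on $\BB$ and with $h'(\dot X,\dot X)$ prescribed. After adding a tensor divisible by $\Theta$, it has zero jets. Its second derivative in the kernel direction is then $2h'(\dot X,\dot X)$, so $\mathfrak f_0$ is arbitrary. Finally choose $h''$ with $h''|_q=0$ on $\BB$ and with $h''(X,\dot X)$ prescribed. Then $\Theta h''$ has zero jets, $\mathfrak f_0=0$ on $\BB$, and arbitrary $\mathfrak f_1$.
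\end{proof}

\subsection{The global tensor}
\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Consider the smooth tensor $h^0(\mu)=\ip{[\mu_\lfr,P]}\mu$. To a flat $F$ attach the element $K=\frac12(Z-H)$ and the tensor
\[
 h^F(\mu)=h^0(\mu)-\tfrac13\ip K\mu\ip{[Z,P]}\mu .
\]
Normalize $H$ as before, so that $K=i\diag(0,1,-1)$. For $X$ in a plane of $F$, the component $X_\lfr$ is $\frac12\ip KXK$ plus a multiple of $V$, and $X_\pfr$ lies in the $(2,3)$ root space. There $\ad_V=0$ and $\ad_K=\frac23\ad_Z$. Hence $h^F$ vanishes on the planes of $F$. On a nearby flat, with $H$ replaced by $\hat H$, it equals $\frac16\ip{H-\hat H}X\ip{[Z,P]}X$. By \eqref{eq:beta} this is $O(|H-\hat H|^2)$. So $h^F|_\FF$ vanishes to first order along $F$.

Expanding $\mu_\lfr$ and using $[H+\frac13Z,P]=2[H,P_{13}]$, we find
\begin{equation}\label{eq:hF}
 h^F=h_*+2\ip{[\mu_{\su(2)},P_{13}]}\mu=h_*-c^{-1}\DD P_{13}^* .
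\end{equation}

Now let $F\subset\BB$. We have $\ip K{\Ad_bX}=z\alpha_1(X)=0$, and $\ip{[Z,P]}{\Ad_bX}=f(b)\alpha_1(X)$ for a smooth function $f$. Thus
\begin{equation}\label{eq:defect}
 (h^F-h^0)(\Ad_bX,\cdot)=-\tfrac16f\alpha_1(X)K^* .
\end{equation}
This does not vanish over the vertices, so we correct it by a term $\DD\zeta$.

For $q\in\FF_\BB$, let $\zeta_0(q)$ be the orthogonal projection of $K^*$ to the common annihilator of all $X$ and $\dot X$ with $X\in q$. Over a vertex, $\dot X=[K_0,X]$ for a generator $K_0\in\lfr$ of the isotropy circle. Then $\ip K{\dot X}=\ip{K_0}{[X,K]}=0$, because $[X,K]\in\pfr$. Hence $\zeta_0=K^*$ over the vertices.

Since $\zeta_0$ annihilates the kernel variation and $\FF\to M$ has constant rank along $\FF_\BB$, we can choose the jet of $\zeta_0$ along each $F$ so that $\mu(\zeta_0)$ vanishes to first order on $\FF$. The conditions are affine, so the choice can be made smoothly and $L$-invariantly. Put
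\[
 \zeta^F=-\tfrac1{18}f\sin(3\theta)\,\zeta_0 .
\]
This is invariant under the deck transformations. The restriction of $\DD\zeta^F$ to $\FF$ vanishes to first order along $F$, since the geodesic flow preserves $\FF$. Over the vertices, $\DD\zeta^F(\Ad_bX,\cdot)=\frac16f\alpha_1(X)K^*$, which cancels \eqref{eq:defect}.

Apply Lemma~\ref{lem:extension}(ii) to $\mathfrak h=-h^0|_\FF$ and the jets of $h^F-h^0+\DD\zeta^F$. Add $h^0$ to the result and cut off by a function of $\Psi$. We obtain a smooth tensor $h_\BB$ that vanishes on $\FF$ and has the jet of $h^F+\DD\zeta^F$ along each $F\subset\BB$. It is odd under $\iota$, because $\Ad_\iota P=-P$.

By \eqref{eq:hF} and Lemma~\ref{lem:rules}, the functions $\QQ(h_\BB)$ and $\QQ(h_*)$ on $\FF_\BB$ differ by $\LL$ of a smooth equivariant form that is quadratic in $P$. Lemmas~\ref{lem:extension}(i) and~\ref{lem:foldmodel} give a smooth tensor $k'$ with
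\[
 \QQ(h_\BB)+\LL k'\ge a|P_{13}|^2\qquad\text{on }\FF_\BB .
\]
Choose $P$ so that $|P_{13}|^2$ is a positive multiple of $1+m\cdot n$, where $m=(1,0,1)/\sqrt2$. Only the flats with $n=-m$ remain.

We now let $c',\sigma,\eta$ be positive. Let $k''(\mu)=i\tr((H_1+H_3)\mu^2)$. On $\FF$ it is a nonzero constant multiple of
\[
 (m\cdot n)\bigl(\lambda_1^2-|b_{33}|^2\lambda_2^2-|b_{32}|^2\lambda_3^2\bigr).
\]
At $z=0$ the second factor is nonzero on $\ker\beta$. Hence $\LL k''=\gamma(z)\,\EE^2(m\cdot n)$ with $\gamma(0)\ne0$. By \eqref{eq:Euler}, $\sigma^{-1}\EE$ converges as $\eta/\sigma\to0$ to a field $\EE_0$ that is nonzero at $-m$. Since $m\cdot n$ has a nondegenerate minimum there, $\EE_0^2(m\cdot n)>0$ at $-m$. So for a small constant $\delta$ of the right sign,
\[
 a(1+m\cdot n)+\delta\gamma(0)\,\EE_0^2(m\cdot n)>0\qquad\text{on }S^2 .
\]
Put $k_\BB=k'+\delta\sigma^{-2}k''$. The set $\FF$ does not depend on $A$, so $h_\BB$ remains admissible. The function $\QQ(h_\BB)+\LL k_\BB$ extends continuously in the plane and in $(c',\sigma,\eta/\sigma)$ to the parameter value $(0,0,0)$, where it is positive on $\FF_\BB$. Compactness completes the proof.
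\end{proof}

\section{Positive curvature off one torus}\label{sec:assembly}
\subsection{The parameters}
Fix an irrational $c\in(0,1)$, and take $h_\BB$ and $z_0$ from Proposition~\ref{prop:fold}. By Lemma~\ref{lem:frequencies} and compactness, there are finitely many distinct triples $m=(m_1,m_2,m_3)$ and smooth functions $\chi_m(z)$ with compact support in $(0,1]$ such that the conclusion of that lemma holds on the support of $\chi_m$ and
\[
 \sum\chi_m^2\ge1\qquad\text{on }[z_0/2,1].
\]
Next choose an irrational $c'>0$ and $\sigma>0$, both small in terms of these data. Finally choose $\eta>0$ small in terms of $c'$ and $\sigma$.

\begin{lemma}\label{lem:equator}
There is a smooth even function $F$ on $S^2$ with $\QQ_1+\EE^2F>0$ on $\{\ell\le4\eta\}$.
\end{lemma}
\begin{proof}
This set is $\EE$-invariant, and $n_3^2\le4\eta/\sigma$ on it. By Proposition~\ref{prop:models}(ii), we have $\QQ_1=a_1(1+2n_1n_2)+O(\sqrt\eta)$ there. By \eqref{eq:Euler}, $n_1n_2$ is a constant multiple of $\EE n_3$, so its time averages tend uniformly to zero. Apply \eqref{eq:average} with $R$ large. The antipodal map reverses $\EE$, so the function obtained is even.
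\end{proof}

Let $\mathfrak k_Z$ be the constant multiple of the form $F(n)\nu^2$ for which $\LL\mathfrak k_Z=z^2\EE^2F$. It exists because $\beta\wedge\nu=-\frac z2\lambda_1\wedge\alpha_1$.

\subsection{Waves on the polar caps}
The set $\{\ell>\eta\}\subset S^2$ consists of two caps, with coordinates $(n_1,n_2)$. We describe the construction for $n_3>0$; on the other cap one uses $b_{21}$ in place of $b_{11}$.

By \eqref{eq:Euler}, the field $\EE/n_3$ is linear and generates a circle action. Hence every smooth function on the cap is the sum of its time average, a smooth function of $\ell$, and the $\EE$-derivative of a smooth function. Apply this to the logarithmic derivatives of the phases of $\sqrt{\sigma-\eta}\,n_1+i\sqrt\sigma\,n_2$ and of $b_{11}$. After multiplication by smooth unimodular functions of $n$, these phases become functions $f_0$ and $f_1$ that have a frequency. The first is undefined at the pole. Put $f_j=b_{3j}/|b_{3j}|$ for $j=2,3$. By \eqref{eq:entries}, the frequencies of $f_0,f_1,f_2,f_3$ are
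\[
 \gamma_0(\ell)\beta,\qquad\lambda_1-\tfrac12c'\nu+\gamma_1(\ell)\beta,\qquad\lambda_2+c'\nu,\qquad\lambda_3+c'\nu,
\]
where $0<|\gamma_0|=O(\sigma)$ and $\gamma_1=c+O(\sigma)$.

\emph{Waves of the first kind.} Let $\chi_0(\ell)$ be supported in $\{\ell>\eta\}$ and equal to $1$ for $\ell\ge2\eta$. Put $\varpi_1=\exp(-\log^2\rho)$. For a large constant $\Lambda$ define, on $\{z>0\}$,
\[
 x_m=\Lambda\,\varpi_1\,\chi_m(z)\,\chi_0(\ell)\,f_1^{m_1}f_2^{m_1+m_2}f_3^{m_1+m_3}.
\]
These functions satisfy \eqref{eq:equivariance} and are $\iota$-invariant. Their frequencies differ by $O(c'+\sigma)$ from those of Lemma~\ref{lem:frequencies}. So on their supports the frequencies are nonresonant, pairwise distinct, and of norm in $(\frac1{10},\frac13)$.

In Proposition~\ref{prop:separation} and \eqref{eq:hx}, each derivative costs only a power of $\rho^{-1}$. Therefore the fields $\zeta_\pm$ and the tensor $h[\sum x_m]$ extend smoothly across $\CC$, and all their derivatives are $O(\varpi_1^{0.99})$.

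\emph{Waves of the second kind.} The part of $\CC$ where $\ell>\eta$ is the quotient of $\{z=1,\ \ell>\eta,\ n_3>0\}$ by $\omega I$ and $\Delta$. There $\nu=\lambda_3$ and $2\beta=2\lambda_1+\lambda_3$. For $j\in\Z$, the function $f_0^j\bar f_1^2\bar f_3$ satisfies \eqref{eq:equivariance}, is $\iota$-invariant, and has frequency
\[
 (j\gamma_0-2-2\gamma_1)\beta .
\]
As $\gamma_0$ is small and nonzero, for each $\ell\in[3\eta,\sigma]$ some $j$ makes this frequency shorter than $\frac1{20}$. Different $j$ give different frequencies. Choose finitely many smooth functions $\hat\chi_j(\ell)$, each supported where its frequency is that short, with $\sum\hat\chi_j^2=1$ on $[3\eta,\sigma]$. Put
\[
 t=(\sigma-\ell)(\ell-3\eta),\qquad\varpi_2=e^{-1/t}\ \text{ for }t>0,\qquad\varpi_2=0\ \text{ otherwise}.
\]
The functions $\varpi_2\hat\chi_jf_0^j\bar f_1^2\bar f_3$ define smooth sections of the bundle $p\mapsto\tfr_p$ over $\CC$. This bundle is flat. Extend the sections, their frequencies, $t$ and $\varpi_2$ to a thin tube by an $L$-equivariant retraction onto $\CC$, and multiply the sections by a cutoff function of $\rho$. We take the tube so thin that both planes over the supports have $\ell\ge2\eta$ and $z\ge z_0$. Let $\kappa_\CC$ be the sum of these sections. Each of them defines a function on $\{z>0\}$, which we call a wave of the second kind.

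Let $x_1,x_2,\dots$ now list all waves of both kinds, with frequencies $\xi_1,\xi_2,\dots$, and put
\[
 x=\sum x_j,\qquad\|x\|^2=\sum|x_j|^2 .
\]
Then $\|x\|>0$ wherever $\ell\ge4\eta$ and $z\ge z_0/2$, except over $\Sigma$. Fix a function $\varpi$ on $M$ that equals $\max(\varpi_1,\varpi_2)$ near $\Sigma$ and is positive and locally Lipschitz off $\Sigma$. All its positive powers are Lipschitz, and $\|x\|$ is comparable to $\varpi$ near $\Sigma$.

\begin{lemma}\label{lem:waves}
If $\Lambda$ is large, there is a smooth tensor $k_2$, with all derivatives $O(\varpi^{1.98})$, such that $\QQ_0(x)+\LL k_2\ge a\|x\|^2$ on $\{z>0\}$.
\end{lemma}
\begin{proof}
Suppose for a moment that each $x_j$ has exactly the frequency $\xi_j$. Then $\QQ_0(x)=\sum Q(\xi_i,\xi_j)x_i\bar x_j$ for a Hermitian polynomial $Q$. By \eqref{eq:disc}, the diagonal terms sum to at least $a\|x\|^2$. On overlapping supports the differences $\xi_i-\xi_j$ are bounded away from zero. By Lemma~\ref{lem:rules}(i), the remaining terms are cancelled by $\LL$ of a fixed multiple of the form
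\[
 \sum_{i\ne j}\frac{Q(\xi_i,\xi_j)}{|\xi_i-\xi_j|^2}\,x_i\bar x_j\;|\mu|^2 .
\]
This form is the restriction of a tensor $k_2$ with the stated bounds. The terms with two waves of the second kind come from a function on $M$. Every other term contains the factor $\varpi_1$, and is extended using $q_+\cap q_-=0$ at the cost of powers of $\rho^{-1}$.

Waves of the second kind have their frequency exactly only over $\CC$. On each sheet, the mean value theorem gives, for $1\le|I|\le2$ and a fixed exponent $r$,
\[
 |\partial^I\xi_j|\le C\rho,\qquad|\partial^Ix_j-(i\xi_j)^Ix_j|\le Ce,\qquad e=\rho\,t^{-r}\varpi_2 .
\]
Set $e=0$ outside the tube. With constants independent of $\Lambda$, we obtain
\[
 \QQ_0(x)+\LL k_2\ge a\|x\|^2-Ce(\|x\|+e).
\]
Let $\delta>0$ be small. Where $\rho\le\delta t^r$, the cutoff equals $1$ and $e\le\delta\varpi_2\le\delta\|x\|$. Elsewhere $t\le(\rho/\delta)^{1/r}$, so on the support of $e$,
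\[
 e\le C\exp\bigl(-\tfrac12(\delta/\rho)^{1/r}\bigr)\le C_\delta\varpi_1\le C_\delta\Lambda^{-1}\|x\| .
\]
Choose first $\delta$ and then $\Lambda$.
\end{proof}

\subsection{The perturbation away from the hypersurface}
\begin{proposition}\label{prop:interior}
There are an $\iota$-invariant admissible tensor $h_{\rm in}$ and a smooth tensor $k_{\rm in}$, with derivatives $O(\varpi^{0.99})$ and $O(\varpi^{1.98})$ respectively, such that
\[
 \QQ(h_{\rm in})+\LL k_{\rm in}\ge a\varpi^2\qquad\text{on }\{z_0/2\le z<1\}.
\]
\end{proposition}
\begin{proof}
Let $O$ be a neighborhood of $\Sigma$ such that all planes of $\FF$ over $\overline O$ have $\ell>4\eta$ and $|z|>z_0$. Let $\chi(\ell,z^2)$ vanish near $(\sigma,1)$ and equal $1$ outside a small neighborhood of that point. It is constant on flats. Over $\CC$ the two sheets differ by $n\mapsto-n$, so the forms $\chi h_Z$ and $\chi\mathfrak k_Z$ agree there. By Lemma~\ref{lem:interpolation} and a partition of unity, there are smooth tensors $h_1,k_1$ that vanish near $\Sigma$ and satisfy
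\[
 h_1|_\FF=\chi h_Z,\qquad h_1=h_Z\ \text{ outside }O,\qquad k_1|_\FF=\chi\mathfrak k_Z\ \text{ for }z\ge z_0/2 .
\]
The tensor $h_1$ is admissible, and we may take $O$ and $h_1$ to be $\iota$-invariant.

For a large constant $N$, put
\[
 h_{\rm in}=h_1+N\Bigl(h_{\kappa_\CC}+h\bigl[\textstyle\sum_mx_m\bigr]\Bigr),
\]
where the sum is over the waves of the first kind. On one sheet, let $\kappa$ be the section defined by $x$, and let $\zeta$ be the field in \eqref{eq:hx}. Along that sheet, $h_{\rm in}$ has the jets of $h_1+Nh_\kappa+N\DD\zeta$. By Lemma~\ref{lem:rules} there is a form $\mathfrak k_3$ with
\[
 \QQ(h_{\rm in})+\LL\mathfrak k_3=\QQ(h_1+Nh_\kappa).
\]
Every term of $\mathfrak k_3$ contains $\zeta$, and near $\Sigma$ it is quadratic in the waves. As in Lemma~\ref{lem:waves}, it extends to a smooth tensor $k_3$ with derivatives $O(\varpi^{1.98})$. Put $k_{\rm in}=k_1+N^2k_2+k_3$.

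Outside $O$, Proposition~\ref{prop:models} and Lemma~\ref{lem:waves} give
\[
 \QQ(h_{\rm in})+\LL k_{\rm in}\ge z^2(\QQ_1+\EE^2F)+aN^2\|x\|^2 .
\]
This has a positive lower bound: by Lemma~\ref{lem:equator} where $\ell\le4\eta$, and for large $N$ where $\ell\ge4\eta$. On the neighborhood of $\Sigma$ where $h_1=k_1=0$, the lower bound is $aN^2\|x\|^2$, which dominates a multiple of $\varpi^2$. On the rest of $O$, the function $\|x\|$ is bounded below, while $\QQ(h_1)$, $\QQ(h_1,h_\kappa)$ and $\LL k_1$ are bounded. The lower bound there is $aN^2-CN-C$, which is positive for large $N$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
We join $h_{\rm in}$ and $h_\BB$ across a rational level $z_1\in(z_0/2,z_0)$. The mixed term $f=\QQ(h_{\rm in},h_\BB)$ is smooth near this level and odd under $\iota$. Let $X_0\in\tfr$ satisfy $\lambda_1(X_0)=z_1$ and $\alpha_1(X_0)=3$. On the level we have $\beta(X_0)=0$, and the flow of $\partial_{X_0}$ is
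\[
 b\longmapsto\exp(sc'z_1Z)\,b\,\exp(sX_0).
\]
Since $z_1$ is rational and $c'$ is irrational, the closure of this flow is a torus containing $\iota$. So the time averages of $f$ tend to zero uniformly on the level. Apply \eqref{eq:average}, multiply the resulting function by the square of a linear form that kills $X_0$, and use Lemma~\ref{lem:rules}(i). For any $\delta>0$ we obtain a smooth tensor $k_4$, supported in $U$, and a number $z_2\in(z_0/2,z_1)$ such that
\[
 |f+\LL k_4|\le\delta\qquad\text{on }\{z_2\le z\le z_1\}.
\]

Let $\varphi$ be a smooth function of $\Psi$ that vanishes for $\Psi\le\frac12-\frac16z_1^2$ and equals $1$ for $\Psi\ge\frac12-\frac16z_2^2$. For a large constant $N'$ put
\[
 h=h_{\rm in}+N'\varphi h_\BB,\qquad k=k_{\rm in}+2N'\varphi k_4+(N'\varphi)^2k_\BB .
\]
The function $\varphi$ is constant on flats, and $h_\BB$ vanishes on $\FF$. So along each flat the jet of $\varphi h_\BB$ is $\varphi$ times that of $h_\BB$. Consequently
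\[
 \QQ(h)+\LL k=\bigl(\QQ(h_{\rm in})+\LL k_{\rm in}\bigr)+2N'\varphi\,(f+\LL k_4)+(N'\varphi)^2\bigl(\QQ(h_\BB)+\LL k_\BB\bigr).
\]
For $z\ge z_1$ this is at least $a\varpi^2$, by Proposition~\ref{prop:interior}. On $z_0/2\le z\le z_0$ the first and last brackets have positive lower bounds independent of $\delta$. Taking $\delta$ small therefore makes the expression positive on $z_2\le z\le z_1$, for every $N'$. On $|z|\le z_2$ it is positive for large $N'$, by Proposition~\ref{prop:fold}.

Proposition~\ref{prop:nonlinear} now shows that, for small $\eps>0$, every plane based outside $\Sigma$ has positive $g_\eps$-curvature. Along $\Sigma$, the metrics $g_\eps$ and $g$ agree to infinite order. Hence $\Sigma$ is totally geodesic and flat. Since $\Sigma\subset\CC$, there is exactly one zero plane at each of its points, namely the tangent plane.

Order the lines of a point of $\Sigma$. The matrix $\Delta$ permutes them cyclically, either forwards or backwards. These two possibilities give the two disjoint tori over $\Sigma$ in $X_2$. Finally, $c$, $c'$ and $\eps$ can be taken arbitrarily small, in this order, so $g_\eps$ can be made arbitrarily $C^\infty$-close to $g_0$.
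\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $d=2$ use Theorem~\ref{thm:B}. For $d=4,8$ the assertion is part of the main theorem of~\cite{GL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound is Theorem~\ref{thm:B}. The lower bound is a special case of~\cite[Theorem A]{LQ}; here is a direct argument. It suffices to treat $X_2$. Let $\gamma$ be a shortest closed curve in a nontrivial free homotopy class. As in Synge's proof, it carries a closed parallel unit normal field $E$, and the second variation formula shows that $\dot\gamma\wedge E$ has curvature zero at every point. By Berger's comparison theorem~\cite[Chapter 1]{CE}, nonnegative curvature implies that the closed curves $\exp_\gamma(sE)$ are no longer than $\gamma$ for small $s$. So they are shortest curves as well, and they too lie in $\ZZ(g)$. They sweep out an immersed surface.
\end{proof}

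\section{Further questions}
The least dimension of $\ZZ(g)$ on $X_d$ and $Y_d$ remains unknown for $d=4,8$. It lies between $2$ and $3d-1$. For the metrics of~\cite{GL} in those dimensions, a positive-dimensional family of zero planes passes through each point of the hypersurface $\Psi=\frac12$. Lemma~\ref{lem:extension} would need a substitute there.

On the orientable quotient $X_2$, our zero-point locus has two components because the metric is invariant under all of $S_3$. We do not know whether a metric on $X_2$ can have a single torus as its zero-point locus. Nor do we know whether Theorem~\ref{thm:B} holds with a real-analytic metric.

\begin{thebibliography}{99}

\bibitem{BH}
S. Brendle and P.-K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, preprint (2026), arXiv:2608.19068.

\bibitem{CDR}
L. M. Chaves, A. Derdzi\'nski, and A. Rigas, \emph{A condition for positivity of curvature}, Bol. Soc. Brasil. Mat. \textbf{23} (1992), 153--165.

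\bibitem{Cheeger}
J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{CE}
J. Cheeger and D. G. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, Amsterdam, 1975.

\bibitem{GL}
M. Gao and Y. Liu, \emph{Quasipositive and almost positive sectional curvature on finite quotients of Wallach spaces}, preprint (2026), arXiv:2611.12029.

\bibitem{GFL}
S. Guo, E. X. Fang, and J. Lu, \emph{A metric with positive sectional curvature on $S^3\times S^3$}, preprint (2026), arXiv:2609.11980.

\bibitem{LQ}
Y. Liu and Q. Qian, \emph{Almost positive sectional curvature with a two-dimensional exceptional set}, preprint (2026), arXiv:2612.38477.

\bibitem{ONeill}
B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{Strake}
M. Strake, \emph{Curvature increasing metric variations}, Math. Ann. \textbf{276} (1987), 633--641.

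\bibitem{Synge}
J. L. Synge, \emph{On the connectivity of spaces of positive curvature}, Quart. J. Math. Oxford Ser. \textbf{7} (1936), 316--320.

\bibitem{Wallach}
N. R. Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. (2) \textbf{96} (1972), 277--295.

\bibitem{Whitney}
H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\bibitem{Wilking}
B. Wilking, \emph{Manifolds with positive sectional curvature almost everywhere}, Invent. Math. \textbf{148} (2002), 117--141.

\end{thebibliography}
\end{document}
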